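# Genealogical Constraints from Sector-by-Sector Polar Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Genealogical constraints forbid sequences of discontinuities in Feynman integrals. The package DiscKosky derives them by counting critical points in each sector, but it makes no prediction when generic kinematics gives rise to higher-dimensional critical varieties or to critical points at infinity. We remove both restrictions. In place of the critical point equations we use polar equations, which involve a generic hyperplane and always have finitely many solutions. We prove that their solution counts bound the number of master integrals and of vanishing cycles in each sector. This yields genealogical constraints for any dimensionally regulated Feynman integral with integer propagator powers, a proof of the test for non-repeating discontinuities, and a bound on the rank of each discontinuity. As applications, we give a closed rule for one-loop integrals in arbitrary kinematics, and derive $2^{L+2}(2^L+1)$ constraints on an $L$-loop family to which critical point counting does not apply at any $L$.

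## 1 Introduction

Much of the analytic structure of a Feynman integral can be determined before it is evaluated. Knowing which discontinuities can follow which others narrows the space of functions it can belong to, and so provides input for bootstrap methods. One source of such information is the hierarchical principle [2–4]: a discontinuity puts certain propagators on shell, and later discontinuities cannot take them off shell. It leads to relations of the form

$$\mathrm{Disc}_{\lambda'}\cdots\mathrm{Disc}_{\lambda}\cdots I=0,\tag{1}$$

where the dots stand for arbitrary continuations and discontinuities.

To use the principle, one must know which sets of propagators, or *sectors*, belong to each singularity. Berghoff and Panzer [5] proved a general version in parameter space, but applying it requires explicit blowups. Singularities can be detected more cheaply from drops in an Euler characteristic [7–10], and such drops were used on cuts in [6] to derive *genealogical constraints*. Crisanti, Lippstreu, McLeod and Polackova [1] refined this method in the package DiscKosky, which counts the critical points of the Lee–Pomeransky polynomial in each sector. They also gave a test for discontinuities that cannot be repeated (see also [12]). Their predictions rest on an argument with Lefschetz thimbles and on checks against known differential equations.

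That method stops in two situations, both left open in [1]. In the first, some sector has a higher-dimensional critical variety in generic kinematics, a phenomenon linked to magic relations among subsector integrals [11]. In the second, critical points are missing because they lie at infinity. The first already occurs for a massive loop with a light-like leg, and the second is known to occur in a four-loop form factor [10]. Euler characteristics alone do not solve the problem, since contributions of opposite sign can cancel on a cut (Section 4.1).

In this paper we give a criterion that covers both situations, and prove it. The method remains a count of solutions to zero-dimensional polynomial systems, sector by sector. Whenever the generic counts of [1] equal the numbers of master integrals, our argument also proves the predictions made there.

The mathematical tools are not new. The main count is the polar degree of Dimca and Papadima [13]. Polar curves have long been used to measure non-isolated singularities and singularities at infinity [14]. The injectivity argument of Lemma 2 is standard (compare [15]), and Lemma 3 uses the exactness of the Mellin transform [16]. Our contribution is the bound on the vanishing cycles of a sector and the constraints that follow from it.

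Section 2 introduces the counts and states the criterion, and Section 3 proves it. Section 4 gives examples, Section 5 treats non-repeating discontinuities, and Section 6 concludes.

## 2 Theoretical Background

### 2.1 Sectors and Integration Cycles

In the Lee–Pomeransky representation [7], an integral with edge set $E=\{1,\dots,N\}$ is

$$I_{\vec\nu}(\vec s)\propto\int_{\alpha_e\ge0}d^N\alpha\,\prod_e\alpha_e^{\nu_e-1}\,\mathcal G(\alpha,\vec s)^{-D/2}.\tag{2}$$

The $\nu_e$ are integers, and for $\nu_e\le0$ the integration is replaced by derivatives at $\alpha_e=0$. In what follows $\mathcal G$ may be any polynomial.

We make one assumption. Dimensional regularization must define these integrals, and their dimension shifts, as meromorphic functions of $D$ that obey the usual differential equations and integration-by-parts identities, with boundary terms only at $\alpha_e=0$.

For a sector $S\subseteq E$, let $\mathcal G_S$ be the restriction of $\mathcal G$ to $\mathbb C^S$, and let $X_S=\{\mathcal G_S\ne0\}\subseteq\mathbb C^S$. Let $\partial X_E$ be the part of $X_E$ where some $\alpha_e$ vanishes, and let $\mathcal L$ be the local system of $\mathcal G^{-D/2}$. Define

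$$V=H_N(X_E,\partial X_E;\mathcal L),\qquad W_S=H_{|S|}(X_S;\mathcal L).\tag{3}$$

We call $\dim W_S$ the number of master integrals of the sector. Symmetry relations are ignored.

These spaces form local systems over a Zariski-open set of kinematics that is independent of $D$ [19]. By our assumption, integration is a flat linear functional on the twisted de Rham cohomology of the pair $(X_E,\partial X_E)$, as in [17]. By the comparison theorem [18], it is integration over a flat section of $V$. Analytic continuation of (2) is therefore governed by the monodromy of $V$.

For an irreducible polynomial $\lambda(\vec s)$, we write $\mathrm{Disc}_\lambda$ for the monodromy minus the identity along a loop that follows any path to a generic point of $\lambda=0$, circles it once, and returns. We take $D$ *generic*, meaning outside a countable set. An identity such as (1) then extends to all $D$ by meromorphy, and so holds to all orders in $\epsilon$.

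### 2.2 The Polar Equations

Let $g$ be a polynomial on $\mathbb C^n$. Choose a generic affine function $h=c_0+c\cdot\alpha$, and let $H=\{h=0\}$. For an integer $k$, consider the following system in the unknowns $(\alpha,\kappa)$.

> **Polar Equations:**
> $$\kappa\,\nabla g=c,\qquad h=k\,\kappa\,g,\qquad g\neq0.\tag{4}$$

The solutions form a generic fiber of the map

$$(\alpha,\kappa)\mapsto\big(k\kappa g-\kappa\,\alpha\cdot\nabla g,\ \kappa\nabla g\big)$$

between smooth varieties of dimension $n+1$. They are therefore finite in number and reduced, for every $g$. We define four counts:

- $p(g)$ is the number of solutions for $k>\deg g$. These are the critical points of $g/h^k$ with $gh\neq0$. By (T3) below, $p$ does not depend on the choice of $k$.
- $q(g)$ is the number of solutions for $k=0$. These are the points where $g\ne0$, $\nabla g\neq0$, and $H$ is tangent to the level set of $g$.
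- $r(g)=p(g)-q(g)$.
- $r'(g)=r(g|_H)$, with $r'=0$ when $n=0$.

All four are invariant under affine changes of coordinates. Each can be computed from degrees of zero-dimensional ideals, as in [1].

We write $p_S,q_S,r_S,r'_S$ for the counts of $\mathcal G_S$ in generic kinematics, and $p_S(\lambda)$, and so on, for their values at a generic point of $\lambda=0$. Similarly, $N_S$ and $N_S(\lambda)$ are the numbers of critical points of $\mathcal G_S$ in $X_S$, counted with multiplicity. They equal $\infty$ if the critical variety has positive dimension.

As an example, the equal-mass bubble with light-like momentum has $g=u+m^2u^2$, where $u=\alpha_1+\alpha_2$. Its critical points fill a line. The polar equations give $p=q=r=0$ and $r'=1$. This reflects a sector with no master integral that imposes one relation between its two tadpoles.

### 2.3 The Polar-Counting Criterion

For each sector and candidate singularity, define

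$$\delta_S(\lambda)=\min\big\{\,p_S-p_S(\lambda),\ \ r_S+r'_S(\lambda)-p_S(\lambda)\,\big\}.\tag{5}$$

The second entry can be rewritten as

$$\big[r_S-r_S(\lambda)\big]+\big[r'_S(\lambda)-q_S(\lambda)\big].\tag{6}$$

Informally, the two brackets count the master integrals lost on $\lambda=0$ and the possible magic relations there. We associate two sets of sectors with $\lambda$:

$$\Sigma(\lambda)=\{S:\delta_S(\lambda)>0\},\qquad\Sigma^{\rm crit}(\lambda)=\{S:N_S(\lambda)\neq r_S\}.$$

> **Theorem 1 (Polar-Counting Criterion).** Let $\lambda_1,\dots,\lambda_j$ be irreducible, not necessarily distinct. For each $i$, let $\Sigma_i$ be either $\Sigma(\lambda_i)$ or $\Sigma^{\rm crit}(\lambda_i)$. Then
> $$\mathrm{Disc}_{\lambda_j}\cdots\mathrm{Disc}_{\lambda_1}\cdots I_{\vec\nu}=0$$
> unless there is a chain of sectors
> $$T_0\subseteq S_1\subseteq T_1\subseteq\dots\subseteq S_j\subseteq T_j\tag{7}$$
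> with $S_i\in\Sigma_i$ and $r_{T_i}>0$ for all $i$. Moreover, the rank of $\mathrm{Disc}_\lambda$ on $V$ is at most $\sum_S\delta_S(\lambda)$.

Nothing is assumed about critical varieties or about infinity, either in generic kinematics or on $\lambda_i=0$. The set $\Sigma^{\rm crit}$ requires polar counts only in generic kinematics, but it contains every sector whose critical variety on $\lambda=0$ has positive dimension. The set $\Sigma$ is the one that can exclude such sectors.

## 3 Derivation of the Criterion

### 3.1 Tools

We use three known results.

**(T1)** If $f$ is an affine morphism and $\mathscr P$ is a perverse sheaf, then $Rf_!\mathscr P$ has no perverse cohomology in negative degrees [20, §4.1].

**(T2)** The vanishing cycle functor, shifted so as to preserve perverse sheaves, is $t$-exact and commutes with proper pushforward. Applied to $\mathbb C[n]$ on a smooth $n$-fold, it is supported on the critical locus. At an isolated critical point its dimension is the Milnor number [21].

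**(T3)** Let $f$ be a nonconstant homogeneous polynomial on $\mathbb C^{n+1}$. Up to homotopy, $\{f\ne0\}\subset\mathbb P^n$ is obtained from its generic hyperplane section by attaching $n$-cells. Their number is the degree of the gradient map of $f$ [13, Theorem 1].

Fix $g$ and put $X=\{g\neq0\}\subseteq\mathbb C^n$. For a perverse sheaf $\mathscr P$ on $\mathbb C^n$, write

$$\mathbb H^i(\mathscr P)=H^i_c(X,\mathscr P\otimes\mathcal L).$$

By (T1) this vanishes for $i<0$, so $\mathbb H^0$ is left exact. If $\jmath$ is the inclusion of the complement of a divisor $Z$, duality gives

$$\mathbb H^i(\mathbb C[n])=H_{n-i}(X;\mathcal L),\qquad\mathbb H^i(R\jmath_*\mathbb C[n])=H_{n-i}(X,X\cap Z;\mathcal L).\tag{8}$$

Now let $g$ depend polynomially on $z\in\mathbb C$. We write $\mathbb H_0$ for these groups at $z=0$, and $\mathbb H_z$ for them at small $z\ne0$.

**Lemma 2.** *There are spaces $\Phi^0(\mathscr P)$, forming a left exact functor of $\mathscr P$, and exact sequences*

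$$0\to\mathbb H_0^0(\mathscr P)\to\mathbb H^0_z(\mathscr P)\to\Phi^0(\mathscr P)\to\mathbb H_0^1(\mathscr P)\to\mathbb H^1_z(\mathscr P).\tag{9}$$

*The image of $\mathbb H_0^0(\mathscr P)$ is fixed by the monodromy around $z=0$.*

*Proof.* Let $\pi$ project $\{(\alpha,z):g\neq0\}$ to the $z$-line, and put $K=R\pi_!(\mathscr P\otimes\mathcal L)$. By base change, the stalks of $K$ compute the groups $\mathbb H$. Let $\Phi$ be the cone of the specialization map $K_0\to K_z$, whose image is monodromy invariant.

The pullback of $\mathscr P[1]$ is perverse and $\pi$ is affine. So $K[1]$ has no negative perverse cohomology, by (T1). Since $\Phi$ is the vanishing cycle complex of $K[1]$ at $z=0$, it has no negative cohomology, by (T2). Both claims now follow from long exact sequences. ∎

We call $\Phi^0$ the space of vanishing cycles. The next lemma shows that isolated critical points contribute independently of anything that happens elsewhere, including at infinity. Write $\phi_\tau$ for the vanishing cycle functor of $g-\tau$.

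**Lemma 3.** *Let $u:\mathscr P_1\to\mathscr P_2$ be a morphism of perverse sheaves, and let $Z\subset X$ be finite. Suppose that $\phi_{g(\sigma)}\mathscr P_1$ and $\phi_{g(\sigma)}\mathscr P_2$ vanish in a punctured neighborhood of each $\sigma\in Z$. Then, for generic $D$,*

$$\operatorname{rank}\mathbb H^0(u)\ \ge\ \sum_{\sigma\in Z}\operatorname{rank}\,(\phi_{g(\sigma)}u)_\sigma .$$

*Proof.* For a complex $\mathscr Q$ on $\mathbb C^*$, put $\mathcal M(\mathscr Q)=R\Gamma_c(\mathbb C^*,\mathscr Q\otimes\tau^{-D/2})$. The projection formula shows that $\mathcal M(Rg_!\mathscr P_i)$ computes $\mathbb H^\bullet(\mathscr P_i)$.

If $\mathscr Q$ is a simple perverse sheaf, then $\mathcal M(\mathscr Q)$ lies in degree zero unless $\mathscr Q\otimes\tau^{-D/2}$ is the shifted constant sheaf. The perverse cohomology sheaves of $Rg_!\mathscr P_i$ have finitely many simple constituents. So for generic $D$, the functor $\mathcal M$ is exact on all their subquotients. Since $\chi(\mathbb C^*)=0$, each such subquotient satisfies

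$$\dim\mathcal M(\mathscr Q)=\sum_{\tau\ne0}\dim\phi_\tau\mathscr Q.$$

Apply this to the image of ${}^pH^0(Rg_!u)$. Exactness of $\mathcal M$ and $\phi_\tau$ gives

$$\operatorname{rank}\mathbb H^0(u)=\sum_{\tau\neq0}\operatorname{rank}H^0(\phi_\tau Rg_!u).$$

Factor $g$ as an open embedding $\iota$ followed by a proper map. By (T2), $\phi_\tau Rg_!\mathscr P_i$ is the cohomology of the compactified fiber with coefficients in $\phi_\tau\iota_!\mathscr P_i$. Each $\sigma\in Z$ on that fiber is isolated from the rest of both supports. Its stalks therefore split off as direct summands in degree zero, compatibly with $u$. ∎

### 3.2 Counting Master Integrals

Apply (T3) to $f=x_0^k\,g(x/x_0)$ with $k>\deg g$. Then $\{f\ne0\}=X$, and the gradient map is

$$\alpha\mapsto(kg-\alpha\cdot\nabla g:\nabla g).$$

Its fiber over $(c_0:c)$ is the solution set of (4). Hence the homology of $(X,X\cap H)$ with coefficients in $\mathcal L$ lies in degree $n$ and has dimension $p$. In particular,

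$$p=(-1)^n\big(\chi(X)-\chi(X\cap H)\big).\tag{10}$$

With $\jmath$ the inclusion of the complement of $H$, there is an exact sequence of perverse sheaves

$$0\to\mathbb C[n]\to R\jmath_*\mathbb C[n]\xrightarrow{\ u\ }\mathbb C_H[n-1]\to0.\tag{11}$$

By (8), it induces

$$0\to W\to P\xrightarrow{\ \partial\ }W'\to M\to0.\tag{12}$$

Here $W=H_n(X)$, $P=H_n(X,X\cap H)$, $W'=H_{n-1}(X\cap H)$ and $M=H_{n-1}(X)$, all with coefficients in $\mathcal L$. For $n=0$ we take $H$ empty. If $g\equiv0$, all spaces and counts are zero.

The space $M$ contains the obstructions to extending subsector cycles into the sector. These obstructions are how magic relations arise.

**Proposition 4.** *For generic $D$, $\dim W\le r$ and $\dim M\le r'-q$. If $g$ has finitely many critical points in $X$, then $\dim W$ is at least their number, counted with multiplicity.*

*Proof.* Let $Z$ be the set of the $q$ tangency points. Near $\sigma\in Z$ the function $g$ is a submersion, so $\mathbb C[n]$ has no vanishing cycles there. By (11), $\phi_{g(\sigma)}u$ is an isomorphism near $\sigma$.

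Any critical point of $g|_H$ near $\sigma$ also belongs to the finite set $Z$. Thus $\sigma$ is an isolated critical point of $g|_H$, and has Milnor number at least one. Lemma 3 gives $\operatorname{rank}\partial\ge q$, so $\dim W\le p-q=r$.

The same bound for $g|_H$ gives $\dim W'\le r'$, and hence $\dim M\le r'-q$. The last statement is Lemma 3 for the identity of $\mathbb C[n]$. ∎

### 3.3 Counting Vanishing Cycles

Take a line through a generic point of $\lambda=0$, transverse to that hypersurface, with coordinate $z$. Let $\mathscr C_S$ be the constant sheaf on $\mathbb C^S$, shifted by $|S|$.

**Proposition 5.** *For generic $D$, $\dim\Phi^0(\mathscr C_S)\le\delta_S(\lambda)$.*

*Proof.* Choose $H\subset\mathbb C^S$ generic at $z=0$ and at a sequence of points tending to zero. This is possible because it imposes countably many dense open conditions.

By Lemma 2 and (11), $\Phi^0(\mathscr C_S)$ embeds in $\Phi^0(R\jmath_*\mathbb C[n])$. For the latter sheaf, $\mathbb H_0^1=0$ by (T3). So (9) shows that its $\Phi^0$ has dimension $p_S-p_S(\lambda)$. This proves the first bound in (5).

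For the second, apply (9) to $\mathscr C_S$ itself, and then use (12) at $z=0$:

$$\begin{aligned}\dim\Phi^0(\mathscr C_S)&\le\dim W_z-\dim W_0+\dim M_0\\&=\dim W_z+\dim W'_0-p_S(\lambda).\end{aligned}$$

By Proposition 4, this is at most $r_S+r'_S(\lambda)-p_S(\lambda)$. ∎

### 3.4 The Hierarchical Principle

We now prove Theorem 1. It is not enough to control the monodromy of each $W_S$, because a discontinuity can mix sectors while acting trivially on each one. The spaces $\Phi^0$ control this mixing too.

**Step 1: the sector filtration.** Let $\mathscr P=R\jmath_*\mathbb C[N]$, where $\jmath$ is now the inclusion of $(\mathbb C^*)^N$ in $\mathbb C^N$. Then $V=\mathbb H^0(\mathscr P)$ by (8).

The sheaf $\mathscr P$ is an external product of $N$ one-variable sheaves. Each has the subobject $\mathbb C[1]$, with quotient the skyscraper at the origin. So the composition factors of $\mathscr P$ are the $\mathscr C_S$, each occurring once. Replacing the factors labeled by $e\in C$ with $\mathbb C[1]$ gives a subobject $\mathscr P_C$, whose composition factors are those with $S\supseteq C$.

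Call a set $\mathsf A$ of sectors *upward closed* if it contains every sector that contains one of its members. For such a set, put

$$\mathscr P_{\mathsf A}=\sum_{C\in\mathsf A}\mathscr P_C,\qquad V_{\mathsf A}=\mathbb H^0(\mathscr P_{\mathsf A})\subseteq V.$$

The composition factors of $\mathscr P_{\mathsf A}$ are the $\mathscr C_S$ with $S\in\mathsf A$. These sheaves do not depend on the kinematics, so every analytic continuation preserves $V_{\mathsf A}$.

Let $\mathsf B\subseteq\mathsf A$ be upward closed, and put $\mathscr Q=\mathscr P_{\mathsf A}/\mathscr P_{\mathsf B}$. Left exactness and Proposition 4 give, in generic kinematics,

$$V_{\mathsf A}/V_{\mathsf B}\hookrightarrow\mathbb H^0(\mathscr Q),\qquad\dim\mathbb H^0(\mathscr Q)\le\sum_{S\in\mathsf A\setminus\mathsf B}r_S.\tag{13}$$

The embedding commutes with monodromy.

**Step 2: one discontinuity.** We claim that

$$\mathrm{Disc}_\lambda V_{\mathsf A}\subseteq V_{\mathsf B}\tag{14}$$

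whenever $\mathsf A\setminus\mathsf B$ is disjoint from $\Sigma(\lambda)$, or is disjoint from $\Sigma^{\rm crit}(\lambda)$.

All loops defining $\mathrm{Disc}_\lambda$ are conjugate, so we may use the small loop in $z$. By Lemma 2 and (13), it suffices to show that $\mathbb H^0_0(\mathscr Q)\to\mathbb H^0_z(\mathscr Q)$ is surjective.

In the first case, Proposition 5 shows that $\Phi^0$ vanishes on each composition factor of $\mathscr Q$. Left exactness gives $\Phi^0(\mathscr Q)=0$, and surjectivity follows from (9).

In the second case, each $S\in\mathsf A\setminus\mathsf B$ has exactly $r_S$ critical points at $z=0$, counted with multiplicity. By (T2), the sheaves $\phi_\tau\mathscr Q$ with $\tau\ne0$ have finite support there, and total dimension $\sum r_S$. Lemma 3 for the identity of $\mathscr Q$, together with (13), gives

$$\dim\mathbb H^0_0(\mathscr Q)\ge\sum_{S\in\mathsf A\setminus\mathsf B}r_S\ge\dim\mathbb H^0_z(\mathscr Q).$$

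The map is injective by (9), so it is surjective.

**Step 3: iteration.** Write ${}^\uparrow$ for upward closure, and let $\mathsf R=\{T:r_T>0\}$. By (13), $V_{\mathsf A}=V_{(\mathsf A\cap\mathsf R)^\uparrow}$ for every upward closed $\mathsf A$. By (14), $\mathrm{Disc}_{\lambda_i}$ maps $V_{\mathsf A}$ into $V_{(\mathsf A\cap\Sigma_i)^\uparrow}$. Define

$$\mathsf A_0=\mathsf R^\uparrow,\qquad\mathsf A_i=\big((\mathsf A_{i-1}\cap\Sigma_i)^\uparrow\cap\mathsf R\big)^\uparrow.$$

After the $i$th discontinuity the integration cycle lies in $V_{\mathsf A_i}$, whatever continuations are inserted. If the final result is nonzero, then $\mathsf A_j$ is nonempty. Tracing one of its elements back through the recursion produces the chain (7).

Finally, $\mathrm{Disc}_\lambda$ annihilates the image of $\mathbb H_0^0(\mathscr P)$ in $V$. The codimension of this image is at most $\dim\Phi^0(\mathscr P)\le\sum_S\delta_S(\lambda)$. This completes the proof of Theorem 1. ∎

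### 3.5 Comparison with Critical Point Counting

For the chain condition with $\Sigma^{\rm crit}$, the proof used $r_S$ only as an upper bound on $\dim W_S$. Any other upper bound may be substituted.

Suppose that $N_S=\dim W_S$ in every sector, which is the premise of [1]. We may then use $N_S$ in place of $r_S$. The set $\Sigma^{\rm crit}(\lambda)$ becomes the set of sectors whose count changes or becomes indeterminate, and (7) gives the constraints of [1], including those from its non-repeating test. Proposition 4 shows that the equality $r_S=N_S$ certifies this premise.

We can also say when the two kinds of count agree. For very general $c$, the equations $\kappa\nabla g=c$, $g\ne0$ define a smooth, possibly empty, *polar curve* $\Gamma$. Call a branch of $\Gamma$ *escaping* if along it $\alpha\to\infty$, $\nabla g\to0$, and $g$ tends to a finite nonzero value. Such a branch represents a critical point at infinity.

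**Proposition 6.** *Let $n\geq1$. Suppose that $g$ has finitely many critical points in $X$ and no escaping branch. Then $r$ is the number of these critical points, counted with multiplicity. If $g|_H$ also has no escaping branch, then $r'=q$.*

*Proof.* Put $\ell=c\cdot\alpha$, so that $d\ell=\kappa\,dg$ on $\Gamma$. The number of solutions of (4) is the total pole order of $k\kappa g-\ell$ on the smooth completion of $\Gamma$. For large $k$, the pole order at each point $x$ is the larger of those of $\kappa g$ and $\ell$. Subtracting the count for $k=0$ gives

$$r=\sum_x\max\{0,\ \mathrm{pole}_x(\kappa g)-\mathrm{pole}_x(\ell)\}.$$

Where $g\to0$ or $g\to\infty$, the form $d\log g$ has a simple pole. The pole of $\kappa g=d\ell/d\log g$ is then no worse than that of $\ell$, and the point contributes nothing.

Elsewhere, a contribution requires $\kappa\to\infty$, and hence $\nabla g\to0$. Since no branch escapes, $\alpha$ converges to a critical point $\sigma\in X$, and $\ell$ stays finite. The pole orders of $\kappa$ on the branches through $\sigma$ add up to the number of nearby solutions of $\nabla g=c/\kappa$ for large $\kappa$. This is the Milnor number of $\sigma$.

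For the second statement, $H$ misses the critical points of $g$. The critical points of $g|_H$ are therefore the $q$ tangency points. They are nondegenerate because the solutions of (4) are reduced. Now apply the first statement to $g|_H$ (for $n=1$ the claim is immediate). ∎

Suppose these hypotheses hold for $\mathcal G_S$ both generically and on $\lambda=0$. Then (6) equals $N_S-N_S(\lambda)$. By (9) and Proposition 4, $\dim\Phi^0(\mathscr C_S)$ is at least this large. Therefore

$$\delta_S(\lambda)=N_S-N_S(\lambda),$$

and the polar count is exactly the drop used by DiscKosky.

## 4 Examples

### 4.1 One-Loop Integrals in Arbitrary Kinematics

At one loop, $\mathcal G_S=\sum_e\alpha_e+\tfrac12\alpha^TY\alpha$. Let $n=|S|\ge1$, and let $\hat Y$ be $Y$ bordered by a row and a column of ones, with zero in the corner. Up to an affine change of coordinates, $\mathcal G_S$ has one of the forms

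$$v+\sum_{i\le a}y_i^2\quad(v\ne0),\qquad\sum_{i\le a}y_i^2,\qquad y_{a+1}+\sum_{i\le a}y_i^2.$$

The ranks of $(Y,\hat Y)$ are $(a,a+1)$, $(a,a)$ and $(a,a+2)$, respectively.

If some coordinate is absent, then $\kappa\nabla g=c$ has no solution and $p=q=0$. Otherwise, for the first two forms, (4) reduces to

$$kv\kappa^2-c_0\kappa+\tfrac14(k-2)\,c\cdot c=0,$$

with $v=0$ for the second. For the third form it reduces to one linear equation. Applying the same analysis to $g|_H$ gives:

| Type | $(\operatorname{rank}Y,\operatorname{rank}\hat Y)$ | $p$ | $r$ | $r'$ |
|---|---|---|---|---|
| I | $(n,n+1)$ | 2 | 1 | 1 |
| II | $(n,n)$ or $(n-1,n+1)$ | 1 | 0 | 1 |
| III | $(n-1,n)$ | 0 | 0 | 1 |
| IV | all others | 0 | 0 | 0 |

Substituting into (5) gives a complete rule.

> **One-Loop Rule:** $S\in\Sigma(\lambda)$ exactly when, on $\lambda=0$, a sector of type I changes type or a sector of type II becomes type III. One has $\delta_S=2$ for I $\to$ III, and $\delta_S=1$ in the other singular cases.

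The bound of Proposition 5 is attained in every case. Indeed, $\dim W=1$ for type I and $\dim M=1$ for type III, while $W$ and $M$ vanish otherwise. Inserting these values into (9) reproduces $\delta_S$ for generic types I and II. For generic types III and IV the bound is zero.

Sectors of type III have a line of critical points, so DiscKosky stops if one occurs in generic kinematics. They also defeat a test based only on Euler characteristics. Consider the equal-mass triangle

$$\mathcal G=u+m^2u^2-s\alpha_1\alpha_3,\qquad u=\alpha_1+\alpha_2+\alpha_3.$$

The sectors $\{1,2\}$ and $\{1,2,3\}$ have signed Euler characteristics $-1$ and $+1$. Both become zero at $m^2=0$. The total on the cut $\{1,2\}$ therefore does not change.

Yet this cut contains the maximal cut, which is proportional to $(m^2)^{D/2-2}/s$ and branches at $m^2=0$. The polar count detects the singularity, since $\delta_{\{1,2,3\}}(m^2)=1$.

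### 4.2 A Critical Point at Infinity

Consider the Euler integral with $\mathcal G=z+x+x^2y$, a shift of Broughton's polynomial [22]. Its top sector has no critical points for any $z$, so critical point counting assigns no singularity to that sector.

For $k=0$, the polar equations reduce to $3c_1x^2+2c_0x-c_2=0$, so $q=2$. A generic line meets $\mathcal G=0$ in three points, which gives $r'=2$ and $\chi(X\cap H)=-2$. We have $\chi(X)=1$ for $z\ne0$ and $\chi(X)=0$ for $z=0$. By (10), $p$ drops from 3 to 2. Hence $r=1$ generically, and $\delta(z)=1$.

Both numbers are exact. Since $\chi(X)=1$ and $H_0(X;\mathcal L)=0$, the space $W$ is nonzero. The substitution $(x,y)\to(zx,y/z)$ shows that its periods are $z^{-D/2}$ times integer powers of $z$, so they branch at $z=0$.

### 4.3 A Family at Every Loop Order

Take the banana graph with $L+1$ lines of nonzero masses $m_1,\dots,m_{L+1}$. Attach a light-like leg to each of its two vertices and to the midpoints of the first two lines. For equal masses, $L=1$ gives the light-by-light box. The case $L=2$ is the acnode graph, which is the example of a higher-dimensional critical variety given in [10].

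Let $\alpha_1,\alpha_2$ and $\alpha_3,\alpha_4$ label the halves of the first two lines, and let $\gamma_1,\dots,\gamma_{L-1}$ label the other lines. Put

$$y=(\alpha_1+\alpha_2,\ \alpha_3+\alpha_4,\ \gamma_1,\dots,\gamma_{L-1}),\qquad\Pi=\prod_j\gamma_j.$$

The banana polynomial at squared momentum $\rho$ is

$$B(y;\rho)=\Big(\sum_i\prod_{j\neq i}y_j\Big)\Big(1+\sum_im_i^2y_i\Big)-\rho\prod_iy_i.$$

The only spanning two-forests that carry a nonzero invariant are the $s$- and $t$-channel cuts, so

$$\mathcal G=B(y;0)-\Pi\,(s\,\alpha_1\alpha_3+t\,\alpha_2\alpha_4).$$

In the sector $\alpha_3=\alpha_4=0$, there is a line of critical points at $m_i^2y_i=-1/(L+1)$ for $i\ne2$. The criterion of [1] therefore fails for every $L$.

The affine invariance of $p_S$ lets us apply Theorem 1 without solving any equations. Let $S_s$ consist of $\alpha_1,\alpha_3$ and all the $\gamma_j$. Define $S_t$ in the same way using $\alpha_2,\alpha_4$. There are four kinds of sector.

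1. If $S$ contains neither $S_s$ nor $S_t$, then $\mathcal G_S$ depends only on the masses.
2. For $S=S_s$ we have $\mathcal G_S=B(y;s)$, so $p_S$ depends only on $s$ and the masses. The sector $S_t$ is analogous.
3. For $S=S_s\cup\{\alpha_2\}$ we have $\mathcal G_S=B(y;0)-s\,\Pi\,\alpha_1y_2$. Rescaling $\alpha_1$ at fixed $y$ removes $s$. So $p_S$ depends only on the masses, provided $s\ne0$. The other three sectors with one edge missing from $\alpha_1,\dots,\alpha_4$ are analogous.
4. In the top sector, for $s+t\ne0$, put $x=(s+t)\alpha_1-ty_1$ and $x'=\alpha_3-ty_2/(s+t)$. Then
$$\mathcal G=B\Big(y;\frac{st}{s+t}\Big)-\Pi\,xx'.$$
So $p_E$ depends only on $st/(s+t)$ and the masses.

If the parameters on which $p_S$ depends remain generic along $\lambda=0$, then $p_S(\lambda)=p_S$ and $\delta_S(\lambda)=0$. Let $\mu$ and $\mu'$ be nonzero banana thresholds or pseudo-thresholds, of the form $(m_1\pm\dots\pm m_{L+1})^2$. We obtain the following, together with its image under $s\leftrightarrow t$:

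| $\lambda$ | Sectors that can lie in $\Sigma(\lambda)$ |
|---|---|
| $s-\mu$ | $S_s$ |
| $s$ | sectors containing $S_s$ |
| $s+t$, or $st-\mu(s+t)$ | $E$ |

None of the sectors in the table is contained in $S_t$. Theorem 1 therefore gives

$$\mathrm{Disc}_{t-\mu}\cdots\mathrm{Disc}_\lambda\cdots I_{\vec\nu}=0,\qquad\lambda\in\{s,\ s-\mu',\ s+t,\ st-\mu'(s+t)\},$$

and the same relations with $s\leftrightarrow t$.

These hold for every $L$, all integer propagator powers and all orders in $\epsilon$, whether the masses are independent or equal. For independent masses there are $2^L$ values of $\mu$, which gives $2^{L+2}(2^L+1)$ forbidden ordered pairs.

## 5 Non-Repeating Discontinuities

The sectors $T_i$ in (7) also limit how often a single discontinuity can occur.

> **Corollary 7.** Suppose that $r_S=0$ for all $S\in\Sigma(\lambda)$, and that every strictly increasing chain in $\Sigma(\lambda)$ has at most $a$ elements. Then any sequence containing $\mathrm{Disc}_\lambda$ more than $a$ times annihilates the integral.

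*Proof.* Apply Theorem 1 with every $\lambda_i=\lambda$, absorbing the other discontinuities into the dots. Since $r_{S_i}=0$ and $r_{T_i}>0$, we have $S_i\subsetneq T_i\subseteq S_{i+1}$. So the $S_i$ form a strictly increasing chain in $\Sigma(\lambda)$. ∎

The case $a=1$ is the non-repeating test proposed in [1, 12], now without any restriction on the critical varieties of the other sectors. Likewise, when $\sum_S\delta_S(\lambda)=1$, the rank bound in Theorem 1 shows that all discontinuities along a given loop around $\lambda=0$ are proportional. This is the Lefschetz uniqueness principle of [12].

The hook triangle studied in those papers illustrates both statements. With $u=\alpha_1+\alpha_2+\alpha_3$, its polynomial is

$$\mathcal G=u\,(1+m_1^2\alpha_1+m_2^2\alpha_2)-s\,\alpha_1\alpha_3.$$

On $m_1^2=m_2^2$, the sector $\{1,2\}$ passes from type II to type III, and no other sector changes type. This discontinuity therefore has rank at most one and can be taken at most once.

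## 6 Conclusions and Outlook

We have shown that genealogical constraints can be derived from finite solution counts even when sectors have higher-dimensional critical varieties or critical points at infinity. The counts reduce to drops in the number of critical points in the nondegenerate case. They give the exact number of vanishing cycles in every one-loop sector, and they yield constraints at all loop orders in a family that critical point counting could not treat.

Some questions remain open. Theorem 1 gives necessary conditions for a sequence of discontinuities to appear, and we do not claim that every allowed sequence occurs. Beyond one loop, $r_S$ and $\delta_S$ may exceed the dimensions they bound. We have not shown that the global comparison with the regulated count used in [1] implies $N_S=\dim W_S$ in each sector; the equality $r_S=N_S$ is a sector-by-sector check that does.

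Finally, the polar counts have not been implemented, so their cost on large families is unknown. They require the same finite-field Gröbner basis methods as DiscKosky. A natural next step is to apply them to multi-loop families with massive quark loops and light-like legs.
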